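# A short proof of homological stability for Artin monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd proved homological stability for the Artin monoids obtained by attaching a growing type A tail to an arbitrary Coxeter diagram. We give a short algebraic proof. The main step of the original, a shelling argument with many cases, is replaced by one comparison of longest terms. The proof also gives injectivity in one more degree, and the resulting range is sharp.

## 1. Introduction

Fix a Coxeter matrix $m$ on a finite set $S_1$, and an element $s_1\in S_1$. For $n\ge2$ let $S_n=S_{n-1}\sqcup\{s_n\}$, where $m(s_{n-1},s_n)=3$ and $m(t,s_n)=2$ for all other $t\in S_{n-1}$. Put $S_0=S_1\setminus\{s_1\}$ and $S_{-1}=\varnothing$.

The Artin monoid $M_n$ has generators $S_n$. For each pair $s\ne t$ with $m(s,t)<\infty$ it has the relation $sts\cdots=tst\cdots$, with $m(s,t)$ letters on each side. Both sides of a relation have the same length and use the same letters. So word length $\ell$ is well defined and additive, and we have inclusions
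$$\{1\}=M_{-1}\subseteq M_0\subseteq M_1\subseteq\cdots .$$
Fix an abelian group $G$, with trivial action, and write
$$H_i(M_n)=H_i(BM_n;G)=\operatorname{Tor}^{\mathbb ZM_n}_i(\mathbb Z,G).$$

**Theorem.** *The map $\sigma_n\colon H_i(M_{n-1})\to H_i(M_n)$ induced by inclusion is an isomorphism whenever $0\le 2i\le n$.*

### Previous results

Stability for the Artin groups of types A, B and D is classical [Ar, Br]. Weinstein [W] has recently treated these and three affine families by explicit computation. For the general sequence above, Hepworth [H1] proved stability of the Coxeter groups in the range $2i\le n$. Akita and Liu [AL] proved it for $H_2(-;\mathbb Z/2)$ of the Artin groups when $n\ge4$.

The best previous result for the monoids is Boyd's [Bo, Theorem A]: $\sigma_n$ is an isomorphism for $2i<n$ and a surjection for $2i=n$. I know of no other proof of it. In particular, the recent preprint [O] on the $K(\pi,1)$ conjecture obtains its stability corollary by quoting Boyd.

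### What is new

The Theorem contains Boyd's, and adds injectivity at $2i=n$. The main contribution is the simpler proof.

Boyd builds a semi-simplicial set of cosets and shows that it is highly connected. To do so she analyses how its top simplices meet along faces of every codimension [Bo, §8]. We use only its chain complex, with one extra term. Each differential is right multiplication by an alternating sum with a unique longest monomial. Since lengths add and the monoid is cancellative, exactness can be read off from that monomial alone (Proposition 4). Intersections of simplices never have to be considered. The double homotopy quotients and equivariant homotopies of [Bo] are replaced by the comparison theorem for free resolutions.

Apart from textbook homological algebra, we use only the two classical facts (C) and (R) stated below. We use no result of [Bo], no stability theorem for braid groups, and no case of the $K(\pi,1)$ conjecture.

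### Borrowed ideas

The complex comes from [H1, Bo], and its description by induced modules follows [H2]. Extending the sequence to index $-1$ is adapted from [H1]. Lemmas 1 and 2 have counterparts in [Bo, §§4.3, 8.4] and are proved directly here. Leading-term arguments are familiar from the construction of free resolutions for monoids; see for example [DL]. The final spectral sequence argument is Quillen's standard one; see for example [K].

## 2. Two lemmas on words

Fix $n\ge0$ and put $M=M_n$. Say that $x\in M$ *ends in* $y$ if $x\in My$. We use the following results of Brieskorn and Saito [BS, 2.1 and 2.3], with words read backwards.

* **(C)** $M$ is left and right cancellative.
* **(R)** If $w\in M$ ends in each of two distinct generators $s,t$, then $m(s,t)<\infty$ and $w$ ends in the element $sts\cdots=tst\cdots$ of length $m(s,t)$.

In particular, after cancelling $s$:
$$\text{if $xs$ ends in $t$, then $x$ ends in }\begin{cases}t&\text{if } m(s,t)=2,\\ st&\text{if } m(s,t)=3.\end{cases}\tag{1}$$

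For $-1\le k\le n$, let $X_k$ be the set of elements of $M$ that end in no letter of $S_k$.

**Lemma 1.** *Every $w\in M$ is uniquely a product $xa$ with $x\in X_k$ and $a\in M_k$.*

*Proof.* For existence, remove final letters in $S_k$ for as long as possible.

For uniqueness, induct on $\ell(w)$, and let $w=xa=x'a'$ be two such products. If $w\in X_k$, then $a=a'=1$. Otherwise $a=bs$ and $a'=b't$, with $b,b'\in M_k$ and $s,t\in S_k$. By (C), together with (R) if $s\neq t$, the elements $xb$ and $x'b'$ lie in a common set $zM_k$. By existence we may take $z\in X_k$. Both elements are shorter than $w$, so $x=z=x'$ by induction. Then $a=a'$ by (C). ∎

For $0\le k\le n$ put
$$c_k=s_ns_{n-1}\cdots s_{k+1}.$$
Thus $c_n=1$, and $c_{k-1}=c_ks_k$ for $k\geq 1$. Each letter $s$ of $c_k$ satisfies $m(s,t)=2$ for all $t\in S_{k-1}$.

**Lemma 2.** *Let $1\le k\le n$ and $x\in M$.*

*(a) If $xc_k$ ends in $t\in S_{k-1}$, then $x$ ends in $t$.*

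*(b) If $xc_k$ ends in $s_k$, then $x$ ends in $c_{k-1}$.*

*Proof.* (a) Remove the letters of $c_k$ one at a time, using (1).

(b) Use downward induction on $k$. The case $k=n$ is a tautology. For $k<n$, applying (1) to $xc_k=(xc_{k+1})s_{k+1}$ gives
$$xc_{k+1}=zs_{k+1}s_k$$
for some $z$. By (a), with $k+1$ in place of $k$, we have $x=x's_k$. Commute $s_k$ past $c_{k+1}$ and cancel it, to get $x'c_{k+1}=zs_{k+1}$. By induction $x'$ ends in $c_k$, so $x$ ends in $c_ks_k=c_{k-1}$. ∎

## 3. An exact sequence

Let $R=\mathbb ZM$. For $-1\le k\le n$, put $R_k=\mathbb ZM_k$ and define the left $R$-module
$$C_k=R\otimes_{R_k}G .$$
By Lemma 1, $R$ is a free right $R_k$-module with basis $X_k$. So each element of $C_k$ has a unique *normal form* $\sum_{x\in X_k}x\otimes g_x$. For $w\in M$, putting $w\otimes g$ into normal form either leaves $w$ unchanged or replaces it by a shorter element.

For $0\le k\le n$ put
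$$u_k=1-s_{k+1}+s_{k+2}s_{k+1}-\cdots+(-1)^{n-k}c_k\ \in R.$$
Equivalently, $u_n=1$ and $u_k=1-u_{k+1}s_{k+1}$. The unique longest monomial of $u_k$ is $c_k$. All its monomials commute with $R_{k-1}$, so there is a well-defined $R$-linear map
$$d_k\colon C_{k-1}\to C_k,\qquad r\otimes g\mapsto ru_k\otimes g .$$

**Lemma 3.** *We have $d_{k+1}d_k=0$ for $0\le k<n$.*

*Proof.* Since $s_{k+1}\in M_{k+1}$ acts trivially on $G$, it suffices to show that $u_ku_{k+1}\in R(1-s_{k+1})$. We use downward induction, starting from $u_{n-1}u_n=1-s_n$.

For $k\le n-2$ write $s=s_{k+1}$ and $t=s_{k+2}$. Since $s$ commutes with $u_{k+2}$,
$$u_ku_{k+1}=u_{k+1}-u_{k+1}s\,(1-u_{k+2}t)=u_{k+1}(1-s)+u_{k+1}u_{k+2}\,st .$$
By induction the last term lies in $R(1-t)st$. The braid relation gives $(1-t)st=st(1-s)$, which completes the step. ∎

**Proposition 4.** *The complex*
$$C_{-1}\xrightarrow{d_0}C_0\xrightarrow{d_1}C_1\to\cdots\xrightarrow{d_n}C_n\to0$$
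*is exact at $C_0,\dots,C_n$.*

*Proof.* The map $d_n$ is onto because $u_n=1$.

Let $1\le k\le n$, and let $\zeta\in C_{k-1}$ be a nonzero cycle. In its normal form, choose a nonzero term $x\otimes g$ with $\ell(x)$ maximal. We claim that $xc_k\notin X_k$.

Indeed, $d_k\zeta$ is the sum of the terms $\pm x'w\otimes g'$, where $x'\otimes g'$ is a term of $\zeta$ and $w$ is a monomial of $u_k$. Every $x'w$ has length at most $\ell(xc_k)$. Moreover, $x'w=xc_k$ forces $w=c_k$ by length, and then $x'=x$ by (C). Passing to normal form leaves each $x'w$ unchanged or shortens it. So if $xc_k$ were in $X_k$, its coefficient in $d_k\zeta$ would be $\pm g\ne0$. This proves the claim.

Thus $xc_k$ ends in a letter of $S_k=S_{k-1}\cup\{s_k\}$. Since $x\in X_{k-1}$, Lemma 2(a) shows that this letter is $s_k$. Lemma 2(b) then gives $x=yc_{k-1}$ for some $y\in M$, and so
$$d_{k-1}(y\otimes g)=\pm\, x\otimes g+(\text{terms shorter than }x).$$
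Adding this boundary to $\zeta$ with the appropriate sign removes $x\otimes g$, and otherwise changes only shorter terms. Induct on the maximal length, and then on the number of terms of that length. It follows that $\zeta$ is a boundary. ∎

## 4. Proof of the Theorem

### The spectral sequence

Let $P\to\mathbb Z$ be a resolution of the trivial module by free right $R$-modules. Form the double complex
$$P_q\otimes_RC_{n-p}\qquad(0\le p\le n+1,\ q\ge0).$$
Each $P_q$ is free, so by Proposition 4 the total homology vanishes in degrees at most $n$.

By Lemma 1, $P$ is also a free resolution of $\mathbb Z$ over each $R_k$. Hence $P\otimes_RC_k=P\otimes_{R_k}G$ computes $H_*(M_k)$, and the projection $P\otimes_{R_{k-1}}G\to P\otimes_{R_k}G$ induces $\sigma_k$. Taking homology in the $q$ direction first gives a spectral sequence with
$$E^1_{p,q}=H_q(M_{n-p})\quad(0\le p\le n+1),\qquad E^\infty_{p,q}=0\quad(p+q\le n).\tag{2}$$

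The first differential is induced by $v\otimes g\mapsto vu_k\otimes g$, for $v\in P$. Let $w$ be a monomial of $u_k$. It commutes with $R_{k-1}$, so $v\mapsto vw$ is an $R_{k-1}$-linear chain map $P\to P$ lifting the identity of $\mathbb Z$. By the comparison theorem, this map is $R_{k-1}$-linearly chain homotopic to the identity.

Therefore $d_k$ induces an alternating sum of $n-k+1$ copies of $\sigma_k$. This is $\sigma_k$ if $n-k$ is even, and $0$ if $n-k$ is odd. So for $0\le 2j\le n$,
$$E^2_{2j,q}=\operatorname{coker}\sigma_{n-2j},\qquad E^2_{2j+1,q}=\ker\sigma_{n-2j},\tag{3}$$
where $\sigma_{n-2j}$ is taken in homological degree $q$.

### The induction

We induct on $i$, for all $n$ at once. For $i=0$, every $\sigma_n$ is the identity of $G$.

Let $i\ge1$ and $n\ge2i$. By (3), we must show that $E^2_{p,i}=0$ for $p\in\{0,1\}$. Since $p+i\le n$, (2) gives $E^\infty_{p,i}=0$. On the pages $r\ge2$, the differentials leaving $(p,i)$ land in negative columns. It therefore suffices to show that the incoming differentials have zero source.

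These sources lie at $(p+r,q)$, with $r\ge2$ and $q=i-r+1\ge0$. Put $j=\lfloor (p+r)/2\rfloor$. Then $2j\le r+1\le 2r-1$, so $j\le r-1$ and
$$0\le 2q=2i-2(r-1)\le n-2j .$$
Since $q<i$, the inductive hypothesis says that $\sigma_{n-2j}$ is an isomorphism in degree $q$. By (3), $E^2_{p+r,q}=0$. Hence $E^2_{p,i}=E^\infty_{p,i}=0$. ∎

## 5. Artin groups and sharpness

This section is not used in the proof above.

**Artin groups.** Let $A_n$ be the Artin group with the same presentation as $M_n$. Dobrinskaya [D, Theorem 6.3] proved that the natural map $BM_n\to BA_n$ is a homotopy equivalence if and only if $A_n$ satisfies the $K(\pi,1)$ conjecture. So if $A_{n-1}$ and $A_n$ satisfy the conjecture, then $H_i(A_{n-1};G)\to H_i(A_n;G)$ is an isomorphism for $2i\le n$. This contains [Bo, Corollary B]. The preprint [O] presents a proof of the conjecture for all finitely generated Artin groups. Granting that result, the hypothesis can be dropped.

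**Sharpness.** Take $S_1=\{s_1\}$. Then $A_n$ is the braid group on $n+1$ strands, for which the $K(\pi,1)$ conjecture is classical. By Fuks [F], the $i$th mod 2 Betti number of the braid group on $N$ strands is the number of partitions of $N$ into $N-i$ powers of $2$.

Let $i\geq1$. Adding a part $1$ embeds these partitions for $N=2i-1$ into those for $N=2i$, and misses $2+\cdots+2$. So for $G=\mathbb Z/2$, the map $\sigma_{2i-1}$ is not onto in degree $i$. The bound $n\ge 2i$ therefore cannot be lowered for any $i\ge1$.
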